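\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\title{\bf Deconfinement and parity restoration in the SUSY 3D Georgi-Glashow model with an arbitrary simple gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\centerline{\bf Abstract}\vspace{3mm}
\noindent
The supersymmetric (2+1)D Georgi-Glashow model with gauge group $SU(2)$ is known to deconfine and to restore parity at one temperature, $T_d=T_P=g^2/8\pi$. We give a renormalization-group solution for its thermal phases, at weak coupling near the BPS limit, for any simple gauge group and any ratios of the $W$ masses. Both temperatures obey the sharp bound $T\le g^2/5\pi$. For $SU(3)$ with mass ratio below three there is a Berezinsky-Kosterlitz-Thouless transition at $g^2/6\pi$, into a massless phase. For $SU(N)$ the two temperatures agree for all masses if and only if $N\le3$. They can split in either order. The $Spin(8)$, $Spin(10)$ and $E_6$ theories with equal masses restore parity by an Ising transition inside the confining phase, while the $Sp(2r)$ theories with $r\ge4$ admit a deconfined phase with a photino condensate.

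\newpage

Three-dimensional gauge theories broken to their maximal torus confine at weak coupling~\cite{polyakov}, and their deconfinement can be followed analytically. In the $SU(2)$ Georgi-Glashow model it results from a competition between monopoles and $W$ bosons and is of the Ising type~\cite{dkkt}. The critical temperature is the one at which the two running fugacities become large at the same scale~\cite{ks}. The $SU(N)$ model was considered in~\cite{sun}. Antonov and Kovner~\cite{ak} studied the supersymmetric $SU(2)$ model, where confinement is due to monopole pairs and parity is spontaneously broken. They reduced it to a $Z_4$ spin model and found that confinement and the photino condensate disappear together at $T=g^2/8\pi$. The same spin model describes $SU(2)$ adjoint QCD on a small circle, for which Anber, Poppitz and \"Unsal~\cite{apu} showed that the correlation length diverges with a large but finite exponent.

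Less is known about gases of $W$ bosons and monopole pairs at higher rank. For circle-compactified theories they have been derived for all groups~\cite{apu,teeple}. However, the flow equations of~\cite{apu} run to strong coupling already for $SU(3)$, where a first-order transition was then found by simulation~\cite{acp}. In a related non-thermal problem, softly broken super-Yang-Mills theory at $\theta=\pi$, deconfinement and CP restoration were found to be simultaneous except for $SU(2)$~\cite{cfnt}. Lattice QCD with adjoint quarks, on the other hand, has two well-separated transitions~\cite{kl}.

Here we extend the result of~\cite{ak} to every simple gauge group, and find that the coincidence of the two transitions does not hold in general. The problem is tractable because the fugacities are exponentially small with different exponents. They become large at exponentially separated scales, and each time this happens one only has to solve a sine-Gordon model. We first turn this observation into a rule which gives the phase in at most ${\rm rank}\,G$ steps. We then derive bounds valid for all groups and masses, and compute the transition temperatures in several families. The rule extends the criterion of Kovchegov and Son~\cite{ks}, and the pinning of fields in stages is familiar from coupled Luttinger liquids~\cite{giamarchi}. As in those works, the derivation is an asymptotic renormalization-group calculation and not a rigorous construction of the field theory.

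Let $G$ be simple and simply connected, of rank $r$, with simple roots $\alpha_i$ and coroots $\alpha_i^\vee=2\alpha_i/\alpha_i^2$. They generate the lattices $Q$ and $Q^\vee$. Long roots have $\alpha^2=2$ and the shortest ones have $\alpha^2=2/\kappa$, where $\kappa=1$, $2$ or $3$. The model contains an ${\cal N}=1$ vector multiplet without a Chern-Simons term and an adjoint Higgs multiplet. A parity-preserving superpotential fixes the Higgs expectation value $v$, for example by coupling the invariant polynomials of the Higgs field to parity-odd singlets. The $W$ bosons of the simple roots have masses $M_i=\alpha_i\cdot v>0$. We work in the regime
\begin{equation}
T\sim g^2\ll m_H\ll M_i ,\qquad
\epsilon\equiv\max_i\left(\frac{m_H}{M_i}+\frac{g^2}{M_i}\ln\frac{M_i}{g^2}\right)\to0 ,
\end{equation}
where $m_H$ is the scale of the Higgs masses. All temperatures are given to leading order in $\epsilon$ at fixed ratios $M_i/M_j$. It is convenient to define
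\begin{equation}
t=\frac{4\pi T}{g^2},\qquad s_i=\frac{4\pi M_i}{g^2},\qquad S_i=\frac{2s_i}{\alpha_i^2}.
\end{equation}

There are $r$ fundamental monopoles, with charges $\alpha_i^\vee$ and actions $S_i$. Each has two fermionic zero modes and contributes to the superpotential~\cite{ahw,monopoles}. In the superspace notation of~\cite{ak}, the light fields have the action
\begin{equation}
S=-\int d^3x\,d^2\theta\left[\frac12\Phi\cdot\bar D D\Phi+
\sum_{i=1}^r\xi_i\cos\left(\frac{g_m}{\sqrt2}\,\alpha_i^\vee\cdot\Phi\right)\right],
\qquad \xi_i\propto{\rm e}^{-S_i},
\label{super}
\end{equation}
with $g_m=4\pi/g$. We denote by $\sigma$ the lowest component of $g_m\Phi/\sqrt2$, that is, the vector of dual photons. The superpotential must change sign under parity, which therefore acts as
\begin{equation}
\sigma(x_1,x_2,x_3)\to\sigma(-x_1,x_2,x_3)+\pi\rho,\qquad \rho\cdot\alpha_i^\vee=1 .
\label{parity}
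\end{equation}
We call a magnetic charge $m=\sum n_i\alpha_i^\vee$ even or odd according to the integer $\rho\cdot m=\sum n_i$. The operators ${\rm e}^{im\cdot\sigma}$ with odd $m$ are order parameters for the symmetry~(\ref{parity}). When it is unbroken, the photino condensate vanishes.

At finite temperature $x_3$ is compact. The rotation by $\pi$ in the $(x_1,x_3)$ plane is still a symmetry, and its product with~(\ref{parity}) acts on static fields as the pure shift $\sigma\to\sigma+\pi\rho$. Hence only even magnetic charges appear in the dimensionally reduced action, to all orders. Including the thermal $W$ multiplets as in~\cite{dkkt,ak}, we have
\begin{equation}
S=\int d^2x\left[\frac{(\partial\sigma)^2}{4\pi t}
-T^2\sum_{m\ {\rm even}}y_m{\rm e}^{im\cdot\sigma}
-T^2\sum_{q\in Q}y_q{\rm e}^{iq\cdot\tilde\sigma}\right].
\label{reduced}
\end{equation}
The electric vertex ${\rm e}^{iq\cdot\tilde\sigma}$ creates a vortex around which $\sigma$ changes by $2\pi q$. The scaling dimensions are
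\begin{equation}
\Delta_m=\frac{t\,m^2}{2},\qquad \Delta_q=\frac{q^2}{2t}.
\label{dims}
\end{equation}
For a charge $c$ of either type we write $|y_c|={\rm e}^{-A_c}$ and call $A_c$ the {\it cost} of the vertex. A vertex is a cluster of {\it constituents}, which are fundamental monopoles or simple-root $W$ bosons. For $m=\sum n_i\alpha_i^\vee$ and $q=\sum k_i\alpha_i$, the costs at the scale $1/T$ are
\begin{equation}
A_m=\sum_i|n_i|S_i,\qquad A_q=\frac1t\sum_i|k_i|s_i .
\label{initial}
\end{equation}
Interactions within a cluster give relative corrections of order $\epsilon$. In particular, the magnetic attraction between two distinct fundamental monopoles is cancelled by Higgs exchange at distances below $1/m_H$. We make the usual assumption that no allowed vertex has an accidentally vanishing prefactor.\footnote{Two monopoles with non-orthogonal charges are joined by photino exchange, as in~\cite{ak}. For orthogonal charges one also needs the mixing of the photon multiplets through $W$ loops, which is suppressed only by a power of $g^2/M_i$.}

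We now follow the flow in $\ell=\ln RT$, where $R$ is the running cutoff length. While all fugacities are small, the renormalization of the kinetic term is negligible and
\begin{equation}
\frac{dy_c}{d\ell}=(2-\Delta_c)y_c+\sum_{c'+c''=c}C_{c'c''}\,y_{c'}y_{c''}+\dots
\label{rg}
\end{equation}
We call $2-\Delta_c$ the {\it rate} of the vertex. The fusion terms in~(\ref{rg}) must be kept, since a product of two fugacities can be exponentially larger than a third one. Solving by iteration gives a sum over trees in which the constituents merge step by step. A tree has the cost
\begin{equation}
\sum_{\rm constituents}A(0)-\int_0^\ell d\ell'\sum_{{\rm branches\ at}\ \ell'}(2-\Delta),
\label{tree}
\end{equation}
and $A_c(\ell)$ is the minimum over trees. The integrals over the merging scales give only powers of $\ell\sim s_i$, which are within our error. Vertices carrying both types of charge can be ignored. Their initial costs are additive and their dimensions are at least $\Delta_m+\Delta_q$, so splitting them into magnetic and electric parts lowers~(\ref{tree}).

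Suppose that the first cost to reach zero is that of a magnetic vertex $m$. All other fugacities are then exponentially small. Without them, the theory is exactly a massive sine-Gordon model for the component of $\sigma$ along $m$, times free fields for the orthogonal components. The first component is pinned, and the others keep their stiffness. We say that $m$ {\it locks}. The remaining vertices are small perturbations of this theory. In a magnetic one, the factor containing the pinned field is replaced by its expectation value, which is of order one in units of the gap. An electric vertex with $q\cdot m=0$ is unaffected. One with $q\cdot m\ne0$ is the end of a sine-Gordon kink line, so at this scale it is bound with others into clusters of total charge orthogonal to $m$. The locking of an electric vertex is described by duality. Several vertices of the same type may lock together, and they then pin all the directions that they span.

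The new theory again has the form~(\ref{reduced}), with fewer fields, and the argument can be repeated. At any scale let $\cM$ and $\cE$ be the real spans of the locked magnetic and electric charges. They are mutually orthogonal, and the massless fields take values in $\cH=(\cM\oplus\cE)^\perp$. We call a vertex {\it active} if it has a nonzero projection on $\cH$ and is orthogonal to all locked charges of the opposite type. Only active vertices can be branches in~(\ref{tree}), and their dimensions are given by~(\ref{dims}) with the projected charges.

Between two lockings all rates are constant, so the cost of a tree is linear in the merging scales. It is therefore minimal when every merger occurs at one end of the interval. If the last locking took place at $\ell_0$ (initially $\ell_0=0$), this gives
\begin{equation}
A_c(\ell)=\min_{c=\sum c_a}\ \sum_a\Big[A_{c_a}(\ell_0)-(2-\Delta_{c_a})(\ell-\ell_0)\Big],
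\label{fusion}
\end{equation}
where the pieces $c_a$ are active. All the brackets are nonnegative until the next locking, which occurs after the interval
\begin{equation}
\delta\ell=\min_{c\ {\rm active},\ \Delta_c<2}\ \frac{A_c(\ell_0)}{2-\Delta_c}.
\label{next}
\end{equation}
Equations~(\ref{initial}), (\ref{fusion}) and~(\ref{next}) are the announced rule. The flow ends when no relevant active vertex is left.

The phase is read off from the final $\cM$ and $\cE$. The operator ${\rm e}^{im\cdot\sigma}$ has an expectation value when $m\in\cM$, and screening by the gas can change $m$ only by an even charge. Thus {\it parity is broken if and only if $\cM$ contains an odd vector of $Q^\vee$}. Similarly, $W$ bosons can change the weight $\lambda$ of a static source by any element of $Q$. The source is screened if $\lambda+Q$ meets $\cE$. It has a logarithmic potential if $\lambda+Q$ meets $\cM^\perp$ but not $\cE$. Otherwise a kink line must end on it, and it is linearly confined. We denote by $T_P$ the temperature above which parity is unbroken. For groups with a center, $T_d$ is the temperature above which no source is linearly confined.

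The outcome of the flow changes when a dimension crosses two, or when a magnetic and an electric vertex with $m\cdot q\neq0$ tie in~(\ref{next}). If $\cH$ is one-dimensional at that stage, the universality class is known. The theory is then the $Z_p$ spin model, with $\Delta_m\Delta_q=p^2/4$ for the minimal charges. For $p=2$ it has an Ising transition~\cite{dkkt,ks,lgn}. For $p\ge5$ it has a Berezinsky-Kosterlitz-Thouless (BKT) transition at $\Delta_m=2$, into a massless phase~\cite{clock}. For $SU(2)$ we have $\Delta_m=4t$ and $\Delta_q=1/t$, which reproduces $p=4$ and the critical point $t=1/2$ of~\cite{ak}.

Our first application concerns all groups and all masses. For $t<1/2\kappa$ and $\cE=0$, every active electric vertex has $\Delta_q\ge1/\kappa t>2$, so none of them ever locks. The pairs $2\alpha_i^\vee$ have $\Delta_m\le4\kappa t<2$ and span the whole space. The flow thus ends with $\cM=\mathbb R^r$, which means confinement and broken parity.

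We claim that for $t>4/5$ the flow always ends with $\cE=\mathbb R^r$. Assume that up to the scale $\ell$ only simple-root $W$ bosons have locked. Write $\alpha_j=a_j+b_j$ with $a_j\in\cH$ and $b_j\in\cE$. An unlocked simple root has the rate
\begin{equation}
R_j=2-\frac{a_j^2}{2t}\ \ge\ 2-\frac{\alpha_j^2}{2t}\ >\ \frac34 .
\label{Rj}
\end{equation}
Two distinct unlocked roots satisfy $|a_i\cdot a_j|\le1$. Indeed, if they are adjacent in the Dynkin diagram, they cannot touch the same component of the locked subdiagram, because the diagram is a tree. Then $b_i\cdot b_j=0$ and $|a_i\cdot a_j|=|\alpha_i\cdot\alpha_j|\le1$. If they are not adjacent, then $a_i\cdot a_j=-b_i\cdot b_j$, and $2|a_i\cdot a_j|\le|a_i||a_j|+|b_i||b_j|\le|\alpha_i||\alpha_j|\le2$.

It follows that the rate of an electric branch never exceeds the sum of the $R_j$ over its unlocked constituents. For one such constituent the two are equal. For two, the sum exceeds the rate by $2\pm a_i\cdot a_j/t>0$, where the sign is plus if $i=j$. For three or more, the sum is larger than two by~(\ref{Rj}). Let $\ell_j$ be the locking scale of $\alpha_j$, or $\ell$ if it has not yet locked. By~(\ref{tree}), the cost of any electric vertex is at least the sum over its constituents of
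\begin{equation}
u_j=\frac{s_j}{t}-\int_0^{\ell_j}R_j\,d\ell'\ \ge0 .
\label{uj}
\end{equation}
Since $u_j$ is the cost of $\alpha_j$ alone, the next electric locking again adds only simple roots to $\cE$.

It remains to exclude a magnetic locking. Equations~(\ref{Rj}) and~(\ref{uj}) give
\begin{equation}
S_j\ge B_j\ell_j,\qquad B_j=\frac{4t}{\alpha_j^2}-1 ,
\label{Bj}
\end{equation}
with $B_j>3/5$ for a long root and $B_j>11/5$ for a short one. Nonzero vectors of $Q^\vee$ have $m^2\ge2$, so the rate of a magnetic branch is at most $2-t<6/5$. Being nonzero and orthogonal to $\cE$, the branch contains at least one monopole $\pm\alpha_j^\vee$ whose root is unlocked. Suppose there is exactly one, and $\alpha_j$ is long. Then $m=\pm a_j$, and $m^2\ge2$ forces $m=\pm\alpha_j^\vee$, which is odd and hence forbidden. Every branch therefore contains either two such monopoles or one belonging to a short root. In both cases its rate is less than the sum of their $B_j$. By~(\ref{tree}) and~(\ref{Bj}) all magnetic costs stay positive, and by~(\ref{Rj}) all simple roots eventually lock. This establishes the claim, and we obtain
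\begin{equation}
\frac{g^2}{8\pi\kappa}\ \le\ T_d,\ T_P\ \le\ \frac{g^2}{5\pi}
\label{window}
\end{equation}
for every simple group and all values of the $W$ masses.

The simplest new case is $SU(3)$. Let $x=s_2/s_1\ge1$ and $t>1/2$. The vertices $2\alpha_i$ are irrelevant, so the leading magnetic vertex is $\alpha_1+\alpha_2$, with $\delta\ell=(s_1+s_2)/(2-t)$. The leading electric one is $\alpha_1$, with $\delta\ell=s_1/(2t-1)$. The magnetic vertex wins for
\begin{equation}
t<t_1(x)=\frac{3+x}{3+2x}.
\label{t1}
\end{equation}
In that case $\cH$ is the line along $u=\alpha_1-\alpha_2$, with $u^2=6$. The even charges are generated by $\alpha_1+\alpha_2$ and $u$, and the active electric charges are the multiples of $u$. We are left with the $Z_6$ model,
\begin{equation}
\Delta_m=3t,\qquad\Delta_q=3/t>2 .
\end{equation}
For $t<2/3$ the vertex $u$ locks and $\cM=\mathbb R^2$. For $t>2/3$ nothing further locks. Then $\cM$ contains only even charges, and the quark weight $-u/3$ is orthogonal to it. Finally, for $t>t_1$ the $W$ boson $\alpha_1$ locks first. The shortest even charge orthogonal to it is $2(\alpha_1+2\alpha_2)$, with $\Delta_m=12t>2$, so $\alpha_2$ locks as well. Altogether,
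\begin{equation}
T_d=T_P=\frac{g^2}{4\pi}\min\left(\frac23,\ \frac{3+x}{3+2x}\right)\qquad{\rm for}\ SU(3).
\label{su3}
\end{equation}

For $x<3$ this is a BKT transition at $T=g^2/6\pi$, independently of the masses. It leads to a massless phase, absent for $SU(2)$, which extends up to $t_1$. For equal masses this phase occupies the interval $g^2/6\pi<T<g^2/5\pi$. The Polyakov loop has dimension $1/3t$ there, so the quark potential is $(g^2/6\pi)\ln R$. The shortest projection of an odd charge on $\cH$ is $u/2$, so the correlator of the parity order parameter falls as $R^{-3t/2}$.

Next we take any simply laced group of rank $r\ge3$ with equal masses, $s_i=s$. By~(\ref{window}) we may assume $1/2<t<4/5$. The magnetic vertices $\alpha_i+\alpha_j$ of adjacent nodes have both the lowest cost and the highest rate of their type. They lock at
\begin{equation}
\ell_1=\frac{2s}{2-t}<\frac{s}{2t-1},
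\label{l1}
\end{equation}
before any $W$ boson. There are $r-1$ of them, and they are linearly independent. The remaining direction is that of the weight $w$ with $w\cdot\alpha_i=\pm1$, the signs alternating along the diagram. A charge $m$ is even exactly when $m\cdot w$ is even. If $d$ is the least positive integer with $dw\in Q$, the minimal active vertices have
\begin{equation}
\Delta_m=\frac{2t}{w^2},\qquad\Delta_q=\frac{d^2w^2}{2t}.
\label{wdims}
\end{equation}

For $SU(N)$, $w$ is the traceless part of $(1,0,1,0,\dots)$. This gives $w^2=N/4$, $d=2$ for even $N$, and $w^2=(N^2-1)/4N$, $d=N$ for odd $N$. For $Spin(2r)$ we have $w=(\dots,1,0,1,0)$ and $w^2=\lfloor r/2\rfloor$, with $d=1$ if $w^2$ is even and $d=2$ otherwise. For $E_6$, $E_7$ and $E_8$ the coefficients of $w$ in the basis of simple roots, with the short leg listed last, are
$$
(0,1,1,1,0;1),\qquad(1,3,4,\tfrac72,2,\tfrac32;\tfrac52),\qquad(2,5,7,6,4,3,1;4),
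$$
so that $(w^2,d)=(2,1)$, $(\frac72,2)$ and $(4,1)$. With three exceptions we thus have $w^2\ge1$ and $d^2w^2\ge4$. Only the magnetic vertex in~(\ref{wdims}) is then relevant, and $\cM=\mathbb R^r$ for all $t<4/5$. Hence
\begin{equation}
T_d=T_P=\frac{g^2}{5\pi}\qquad{\rm for}\ SU(N\ge4),\ Spin(2r\ge12),\ E_7 ,
\label{equal}
\end{equation}
and $T_P$ has the same value for $E_8$. The upper bound in~(\ref{window}) is therefore attained.

The exceptions are $Spin(8)$, $Spin(10)$ and $E_6$. In these groups $w$ is itself a root, the sum of the trivalent node and its three neighbours. Now $\Delta_m=t$ and $\Delta_q=1/t$, so both vertices are relevant and we need their costs at $\ell_1$ from~(\ref{fusion}). A magnetic vertex with $m\cdot w\ne0$ contains a piece with the same property. If this piece consists of two monopoles, it has $m^2\ge4$ and costs at least $2s-(2-2t)\ell_1=t\ell_1$. Equality holds for the sum of two neighbours of the trivalent node. A piece with four or more monopoles costs at least $4s-(2-t)\ell_1=(2-t)\ell_1$, which is larger. An electric piece with $h$ constituents has a rate of at most $2-1/t\le h(2-1/t)$, so $w$ is cheapest when assembled from four separate simple roots. Using~(\ref{l1}), the two candidates in~(\ref{next}) are
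\begin{equation}
\delta\ell_m=\frac{t}{2-t}\,\ell_1,\qquad
\delta\ell_q=4\left(\frac{s}{2t-1}-\ell_1\right)=\frac{2(4-5t)}{2t-1}\,\ell_1 .
\end{equation}
They cross once in our interval, at $8t^2-27t+16=0$. Below the crossing $\cM=\mathbb R^r$. Above it $\cE=\mathbb Rw$ and $\cM=w^\perp$. All charges in $w^\perp$ are even, so parity is restored. The only weights on the line $\mathbb Rw$ are the integer multiples of $w$, which lie in $Q$. Every source charged under the center is therefore still linearly confined, and we find
\begin{equation}
T_P=\frac{27-\sqrt{217}}{16}\,\frac{g^2}{4\pi}\approx0.767\,\frac{g^2}{4\pi}\ <\ T_d=\frac{g^2}{5\pi}.
\label{de}
\end{equation}
Since $p=2$, the transition at $T_P$ is of the Ising type.

This ordering is impossible for $SU(2)$. There the square of~(\ref{parity}), a shift by $2\pi\rho$, generates the magnetic $Z_2$ symmetry, whose breaking is equivalent to confinement. Inequalities $T_d\le T_P$ of this kind are known from anomaly matching~\cite{anomaly}. They do not conflict with~(\ref{de}), because for these three groups $\rho\in Q$ and the shift is trivial.

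We now show that unequal masses split the transition for every $SU(N)$ with $N\ge4$. For even $N$, let $s_i=s$ on the odd-numbered nodes and $s_i=xs$ on the even-numbered ones, with $1<x<3$. We measure costs and scales in units of $s$ and take $1/2<t<4/5$. There are three candidates for the first locking. Pairs of adjacent monopoles have $\delta\ell=(1+x)/(2-t)$, pairs $\alpha_i\pm\alpha_j$ of distinct light monopoles have $\delta\ell=1/(1-t)$, and light $W$ bosons have $\delta\ell=1/(2t-1)$. Since $t_1(x)>2/3$, the $W$ bosons win exactly when $t>t_1(x)$. If either kind of pair wins, all active electric charges have $q^2\ge4$ and are irrelevant. The remaining directions are then locked by the vertex~(\ref{wdims}) or by the adjacent pairs, and $\cM=\mathbb R^r$.

For $t>t_1$ the light $W$ bosons lock at $\ell_1=1/(2t-1)$. The active magnetic charges have the form $(a,a,b,b,\dots)$. They are generated by the even vectors $m_j=\alpha_{2j-1}+2\alpha_{2j}+\alpha_{2j+1}$, so parity can no longer be broken. Each active charge has $\Delta_m\ge2t$ and contains at least two heavy monopoles. In~(\ref{fusion}), a piece with exactly one heavy monopole costs at least
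\begin{equation}
B=1+x-(2-t)\ell_1=x-1-\frac{4-5t}{2t-1}.
\end{equation}
A piece with two or more costs at least $2x-(2-t)\ell_1$, which exceeds $2B$ by $(4-5t)/(2t-1)$. The minimal cost $2B$ and the minimal dimension $2t$ are both attained by $m_j$, built from two adjacent pairs. An active electric vertex contains a heavy $W$ boson. It therefore has $A_q\ge(x-1)/t$ and $\Delta_q\ge1/2t$, with equality for $\alpha_{2j}$. Thus
\begin{equation}
\delta\ell_m=\frac{B}{1-t},\qquad\delta\ell_q=\frac{2(x-1)}{4t-1}.
\end{equation}
The first expression increases from zero at $t_1$, the second decreases, and they cross before $t=4/5$. Above the crossing $\cE=\mathbb R^r$. Below it $\cM^\perp=\cE$ consists of the vectors $(a,-a,b,-b,\dots)$, among which the weights have $N$-ality $0$ or $N/2$. Fundamental quarks are then still confined. In the variable $t$, the two temperatures are given by
\begin{equation}
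t_P=\frac{3+x}{3+2x}<t_d<\frac45,\qquad
3(x-1)(2t_d-1)^2=(4-5t_d)(4t_d-1).
\label{even}
\end{equation}
For $SU(4)$ the last stage is the $Z_2$ model, and deconfinement is an Ising transition.

The remaining examples use large mass ratios, with the limit taken at fixed $t$. Rates never exceed two and costs are nonnegative, so a vertex containing a constituent of initial cost $A$ cannot lock before $\ell=A/2$. Heavy roots can therefore be ignored while lighter ones lock. Consider an $SU(n)$ chain of roots with $s_1\ll s_2\ll\dots\ll s_{n-1}$, all other roots being much heavier. We call it a {\it light block}. For $t>1/2$ all its $W$ bosons lock in turn. Indeed, once $\alpha_1,\dots,\alpha_{j-1}$ have locked, the only magnetic competitors of $\alpha_j$ are the even multiples of $(1,\dots,1,-j)$. Their minimal squared length is $8$ for $j=1$, $24$ for $j=2$, and at least $12$ for $j\ge3$, so they are irrelevant.

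For $SU(5)$ take $s_2\ll s_3\ll s_1=s_4=s$ and $t>1/2$. After the light block has locked, the active magnetic charges are $(a,c,c,c,b)$ with $a+b+3c=0$. They have $\rho\cdot m=2(a-b)$, so parity is unbroken. The leading one is $(1,0,0,0,-1)$, with $\delta\ell=2s/(2-t)$. The leading electric vertices $\alpha_1$ and $\alpha_4$ have $\Delta_q=2/3t$ and $\delta\ell=s/(2t-2/3)$. They win for $t>2/3$, and then $\cE=\mathbb R^4$. For $t<2/3$ the magnetic vertex locks and leaves the direction $z=(3,-2,-2,-2,3)$. The minimal projected charges are $m=z/2$ and $q=z/3$, which gives the $Z_5$ model with $\Delta_m=15t/4$ and $\Delta_q=5/3t>2$. For $t<8/15$ the magnetic vertex locks. Then $\cM^\perp$ is the span of $\alpha_2$ and $\alpha_3$, whose weights all lie in $Q$. For $t>8/15$ the second quark weight lies in $\cM^\perp$. Hence
\begin{equation}
T_P=\frac{g^2}{8\pi}\ <\ T_d=\frac{2g^2}{15\pi}\qquad{\rm for}\ SU(5),
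\label{su5}
\end{equation}
with a BKT transition at $T_d$.

For $N\ge7$ take a light block of size $n=N-3$. Give the last two simple roots, which form an $SU(3)$, equal and much larger masses, and make the linking root $\alpha_n$ heavier still. For $t>1/2$ the block locks. An active magnetic charge then has $n$ equal first entries $c$. Its component orthogonal to the $SU(3)$ plane has squared length $c^2(n+n^2/3)\ge28c^2/3$, so it is irrelevant at every stage unless $c=0$. Thus $\cM$ lies in the $SU(3)$ plane and is orthogonal to the first quark weight, and there is no linear confinement. Within that plane the flow is the one that led to~(\ref{su3}), with $x=1$, and it breaks parity for $t<2/3$. The order is now reversed:
\begin{equation}
T_d=\frac{g^2}{8\pi}\ <\ T_P=\frac{g^2}{6\pi}\qquad{\rm for}\ SU(N\ge7).
\label{su7}
\end{equation}
Together with~\cite{ak}, Eqs.~(\ref{su3}) and (\ref{even})--(\ref{su7}) show that {\it for $SU(N)$ the leading-order temperatures $T_d$ and $T_P$ agree for all masses if and only if $N\le3$}.

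Parity can remain broken even when the quarks are completely screened. Consider $Sp(2r)$ with $n=r-1\ge3$. We write $m=\sqrt2\,a$ and $q=b/\sqrt2$, where $a,b\in\mathbb Z^r$ and $\sum b_i$ is even, so that $\Delta_m=ta^2$ and $\Delta_q=b^2/4t$. In an orthonormal basis $f_i$, the short simple roots and their coroots have $a=b=f_i-f_{i+1}$. The long root $\alpha_r$ has $a=f_r$ and $b=2f_r$. Choose
$$
s_1\ll\dots\ll s_{r-2}\ll s_r\ll s_{r-1}\equiv s .
$$
The first $r-2$ roots form a light block whose dimensions are those of $SU(n)$ with $t$ replaced by $2t$. It therefore locks for $t>1/4$. Next comes $\alpha_r$, which is orthogonal to the block and behaves as in $SU(2)$. The monopole pair $2\alpha_r^\vee$ locks for $t<1/2$ and breaks parity, while the $W$ boson locks for $t>1/2$.

The last direction is $f_1+\dots+f_n$. The minimal active magnetic charge has $a_1=\dots=a_n=1$. It contains $n$ monopoles $\alpha_{r-1}^\vee$ and costs $2ns$. For $t>1/2$ it cannot lock before $\ell=ns$, whereas the $W$ boson $\alpha_{r-1}$ locks by $\ell=2s$, so that $\cE=\mathbb R^r$. For $t<1/2$ it has $\Delta_m=nt$. The active electric charges now have $b_r=0$. The minimal one has $b_1+\dots+b_n=2$, costs $2s/t$ and has $\Delta_q=1/nt$. We thus compare
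\begin{equation}
\delta\ell_m=\frac{2ns}{2-nt},\qquad\delta\ell_q=\frac{2ns}{2nt-1},
\end{equation}
where the first candidate is absent for $nt\ge2$. For $nt<1$ the flow ends with $\cM=\mathbb R^r$. For $nt>1$ the electric vertex wins, and the quark weight $b=f_1$ lies in $\cE$. Therefore
\begin{equation}
T_d=\frac{g^2}{12\pi}\ \ {\rm for}\ Sp(8),\qquad
T_d=\frac{g^2}{16\pi}\ \ {\rm for}\ Sp(2r\ge10),\qquad
T_P=\frac{g^2}{8\pi}.
\label{sp}
\end{equation}
For $Sp(8)$ deconfinement is an Ising transition. For larger rank $T_d$ reaches the lower bound in~(\ref{window}).

Between $T_d$ and $T_P$ these theories are gapped, with screened quarks and broken parity. For $2/5<t<1/2$ we can also identify the condensate. The only tree that competes with the bare vertex $2\alpha_r^\vee$ is the fusion of the two vertices $\alpha_r^\vee\pm\alpha_1^\vee$, of dimension $3t$, at the scale $\ell_1=s_1/(2t-1/2)$. At later stages two such branches have $\Delta_m\ge7t$ each and gain nothing. The cost of this tree exceeds that of the bare vertex by $4s_1-(2-2t)\ell_1=(10t-4)\ell_1>0$. The bare vertex therefore dominates. It is the $SU(2)$ vertex of~\cite{ak}, whose coefficient was shown there to be positive, and it pins $\alpha_r^\vee\cdot\sigma$ at $0$ or $\pi$. By~(\ref{super}) the corresponding photino then acquires a mass term and a condensate.

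In conclusion, the single transition of the $SU(2)$ model is replaced at higher rank by a phase diagram which depends on the Higgs expectation value and is still calculable. Equations~(\ref{initial}), (\ref{fusion}) and~(\ref{next}) determine it for any simple group, and both $T_d$ and $T_P$ lie in the range~(\ref{window}). Their difference can be a finite fraction of $g^2$, of either sign, at arbitrarily weak coupling. The phases found above do not require exactly degenerate masses, since a small perturbation only resolves a simultaneous locking into nearby lockings of the same type. Antonov and Kovner suspected that the coincidence they found was not generic, and pointed to adjoint QCD in four dimensions. The symplectic theories display the ordering seen there~\cite{kl} within their own model.

Two questions are left open. When a magnetic and an electric vertex tie while several fields are still massless, as in~(\ref{equal}), our method locates the change of phase to relative accuracy $\epsilon$. It does not give its order, or exclude several transitions within that narrow window. Also, the position of the pinned fields depends on the signs of the prefactors in~(\ref{reduced}), which we fixed only in the last example. These signs do not affect $T_d$ or $T_P$. They decide whether the product of~(\ref{parity}) with the charge conjugation $\sigma\to-\sigma$ survives in a parity-broken phase.

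\end{document}
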